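\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assump}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}\newcommand{\fP}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}\newcommand{\e}{\mathrm e}
\newcommand{\re}{\operatorname{Re}}\newcommand{\im}{\operatorname{Im}}
\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}\newcommand{\cJ}{\mathcal J}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cW}{\mathcal W}
\newcommand{\negl}{\mathrm{negl}}

\begin{document}

\title{Bifurcation delay and noise-induced chaos\\
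in slow--fast stochastic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study relaxation oscillations which pass through a delayed loss of
stability, in systems with one slow and any number of fast variables. The noise
is additive, and its intensity is exponentially small in the timescale ratio
$\eps$. We follow the stochastic flow and its derivative through the region of
instability, and reduce the derivative, over exponentially long times, to a
product of independent scalars. Its growth rate is not exponentially small. For
a delayed Hopf bifurcation, it converges to an explicit limit of order one,
which can have either sign. For a real critical eigenvalue, it is positive and
of order $\eps$, and an imperfection of the size of the noise adds a term of
order $\eps|\log\eps|$. For a class of Li\'enard systems containing the van der
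Pol equation, we compute the top Lyapunov exponent itself, and locate its change
of sign inside the canard explosion.
\end{abstract}

\noindent{\small{\it \/} \\
2020 {\it Mathematics Subject Classification.\/} 37H15, 34E15 (primary), 34E17,
37H20, 60H10 (secondary)}

\section{Introduction}

Many oscillators in neuroscience, chemistry and laser physics are modelled by
slow--fast equations
\begin{equation}\label{i1}
\eps\dot x=f(x,y),\qquad \dot y=g(x,y),\qquad 0<\eps\ll1 .
\end{equation}
Solutions follow a branch of equilibria of the \emph{associated system}
$x'=f(x,y)$ as long as this branch is attracting \cite{Fenichel}. After it has
lost its stability, they jump to another branch. A closed sequence of slow
drifts and jumps is a \emph{relaxation oscillation} \cite{MR}.

The jump need not occur at the bifurcation point. Solutions stay near the
unstable branch for a time of order one after a Hopf bifurcation of an analytic
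system \cite{Neishtadt}, after a symmetric pitchfork bifurcation, and after a
fold which carries a canard \cite{BCDD,KS}. This is called \emph{bifurcation
delay}. It rests on an exponentially small distance to the unstable branch, and
is therefore very sensitive to noise \cite{BER}. A natural model is
\begin{equation}\label{i2}
\dd x_t=\frac1\eps f(x_t,y_t)\dd t+\frac{\sigma}{\sqrt\eps}\Sigma_1\dd W_t,
\qquad
\dd y_t=g(x_t,y_t)\dd t+\sigma\Sigma_2\dd W_t .
\end{equation}

Berglund and Gentz \cite{BG} developed a geometric theory for such equations in
arbitrary dimension. They proved concentration of paths near attracting slow
manifolds, and a reduction to the bifurcating modes near a bifurcation point. In
the example which closes their Section~2, they point out that this reduction
does not reach through the region of instability. The effect of noise on the
delay has been analysed for pitchfork and Hopf bifurcations \cite{BG1,BGbook}
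and for canards \cite{Sowers,BGK,BL}, mostly in low dimension.

These results describe a single sample path. In this work we ask what happens to
two nearby solutions which are driven by the same noise. The answer is encoded
in the growth rate of the derivative of the flow, that is, in the \emph{top
Lyapunov exponent}. A negative exponent indicates synchronization, and a
positive one is called \emph{noise-induced chaos}. For a fixed stable cycle and
$\sigma\to0$, phase reduction predicts a negative exponent of order $\sigma^2$
\cite{TT}. Simulations of the FitzHugh--Nagumo model, however, show positive
exponents in the canard regime \cite{KP,GP}.

Proofs of positivity for dissipative equations are available for weakly damped
systems \cite{BBP,Bax26}, and for the mechanism of shear proposed by Lin and
Young \cite{LY}. The latter was established for a linear model \cite{ELR} and
for the Hopf normal form \cite{CE,Bax24}, and recently near Hopf points of the
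Navier--Stokes equations \cite{LLLZ}. Further examples have been treated with
computer assistance \cite{BCLR}. Chemnitz and Engel \cite{CE} ask whether their
result extends to a broad class of oscillators, such as those of van der Pol and
FitzHugh--Nagumo.

We show that bifurcation delay provides a different mechanism, which works in
any dimension and already for $\sigma=\e^{-\kappa/\eps}$. The idea is as
follows. At the bifurcation point, the noise gives the critical mode a Gaussian
amplitude, proportional to $\sigma N$. A solution which is ahead by a time
$\delta$ meets the same noise at another point of its cycle, and receives
$\sigma(N+\delta N')$ instead. The instability amplifies both amplitudes to
order one, so that only the ratio $N'/N$ matters and $\sigma$ drops out. The
jump converts this ratio into a time shift, with a coefficient of order $\eps$.
Now $N'/N$ is of order $1/\eps$ at a Hopf bifurcation, and of order
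$1/\sqrt\eps$ for a real eigenvalue.

Theorem~\ref{thm1} makes this precise. It reduces the derivative of the flow,
over exponentially many cycles, to a product of independent scalars. For a Hopf
bifurcation with frequency $\omega_0$, Theorem~\ref{thm2} shows that the growth
rate converges to
\begin{equation}\label{i3}
\frac1{2\pi T}\int_0^{2\pi}\log|1-\omega_0h'(\varphi)|\dd\varphi ,
\end{equation}
where $T$ is the period and $h$ is computed from the associated system. Thus an
exponentially small perturbation produces a growth rate of order one, without
any symmetry or tuning of parameters. Theorem~\ref{thm3} treats a real
eigenvalue. Theorem~\ref{thm4} passes to the limit $t\to\infty$ for Li\'enard
systems. It shows, for instance, that the van der Pol equation at its canard
value, forced by white noise of intensity $\e^{-11/(12\eps)}$, has top Lyapunov
exponent $(1+o(1))\eps/5$.

Several ingredients have predecessors. The variable $N$ is a Melnikov integral
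of the noise, as in \cite{FS}. Return maps controlled by the logarithm of a
noise amplitude appear in \cite{SH,LP}, and circle maps with logarithmic
singularities arise near periodically forced homoclinic loops \cite{WO}. The
integral in \eqref{i3} is the exponent of a circle map composed with uniform
random rotations, compare \cite{LS}.

Our results are limited to one slow variable and to additive, exponentially weak
noise. In arbitrary dimension they cover times up to $\e^{c/\eps}$. The limit
$t\to\infty$ depends on the dynamics far from the cycle, and we take it only for
Li\'enard systems.

Section~\ref{sec_res} contains the precise statements and three examples.
Theorem~\ref{thm1} is proved in Section~\ref{sec_pass}, Theorems~\ref{thm2}
and~\ref{thm3} in Section~\ref{sec_rate}, and Theorem~\ref{thm4} in
Section~\ref{sec_lien}.

\section{Results}\label{sec_res}

\subsection{Preliminaries}

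Let $z=(x,y)\in\R^n\times\R$. We consider the equation
\begin{equation}\label{sde}
\dd z_t=[b(z_t)+\mu\mathbf e]\dd t+\sigma\Sigma\dd W_t,\qquad
b=\begin{pmatrix}f_\eps/\eps\\ g_\eps\end{pmatrix},\quad
\Sigma=\begin{pmatrix}\Sigma_1/\sqrt\eps\\ \Sigma_2\end{pmatrix},\quad
\sigma=\e^{-\kappa/\eps}.
\end{equation}
Here $W$ is a finite-dimensional standard Brownian motion, $\Sigma_1$ and
$\Sigma_2$ are constant matrices, and $\kappa>0$ is fixed. The functions
$f_\eps=f+O(\eps)$ and $g_\eps=g+O(\eps)$ are smooth. These expansions, and
those in Assumption~\ref{a1}, hold locally uniformly together with derivatives
up to a sufficiently large fixed order. The term $\mu\mathbf e$, with a fixed
vector $\mathbf e$, is a small imperfection.

The derivative of the flow along $z_t$ is the principal solution $V_t$ of
$\dot v=Db(z_t)v$. Its growth rate is
\[
\lambda_t=\frac1t\log\|V_t\| .
\]
The following conventions are used throughout.
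\begin{itemize}
\item All limits refer to $\eps\to0$, and $L=|\log\eps|$. The letters $c$ and
$C$ denote positive constants independent of $\eps$.
\item A quantity is \emph{negligible}, written $\negl$, if it is
$O(\e^{-c/\eps})$. It is \emph{polynomial} if it is $O(\eps^{-C})$, and
\emph{tame} if it is at most $\e^{o(1/\eps)}$.
\item If $q$ is a coordinate, $\delta q$ is the corresponding component of a
tangent vector.
\end{itemize}

\subsection{The deterministic cycle}

\begin{assump}[Delay]\label{a1}
There are $t_-<0<t_+$, $\kappa_0>\kappa$, and curves
$\bar z_\eps=\bar z+O(\eps)$ on $[t_-,t_+]$ such that
$\dot{\bar z}_\eps=b(\bar z_\eps)+O(\e^{-\kappa_0/\eps})$. The limit
$\bar z=(\bar x,\bar y)$ is smooth and injective, with nonvanishing velocity.

Let $\Lambda(t)$ be an eigenvalue of $\partial_xf(\bar z(t))$ with largest real
part. Then $\re\Lambda(t)$ has the sign of $t$. For $t$ in a neighbourhood of
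$[0,t_+]$, this eigenvalue is simple, and all eigenvalues other than $\Lambda$
and $\bar\Lambda$ have negative real part. Moreover $\re\Lambda'(0)>0$, and one
of the following holds on this neighbourhood.
\begin{itemize}
\item[(R)] $\Lambda$ is real. We put $\K=\R$.
\item[(H)] $\im\Lambda>0$. We put $\K=\C$ and $\omega_0=\im\Lambda(0)$.
\end{itemize}
\end{assump}

An invariant branch or a canard provides such curves with zero error. In case
(H), they exist for every analytic system~\eqref{i1} with $g\ne0$ on the branch,
if $\kappa$ is small enough. Indeed, by \cite{Neishtadt}, a compact arc of
equilibria on which $\partial_xf$ is invertible is $O(\eps)$-close, in a fixed
complex neighbourhood, to an analytic graph which is invariant up to an error
$O(\e^{-c/\eps})$.

Put $I(t)=\int_0^t\Lambda(s)\dd s$. Noise of intensity $\sigma$ ends the delay
when $\re I$ reaches $\kappa$. The next assumption says that the solution then
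returns to the attracting part of $\bar z$, early enough to forget its past.

\begin{assump}[Return]\label{a2}
There are $t_-<t_{\rm e}<0<t_*<t_+$ with
$\re I(t_{\rm e})>\kappa=\re I(t_*)$, and the following holds for $t$ near
$t_*$.
\begin{itemize}
\item In the associated system at $\bar y(t)$, each component of the punctured
unstable manifold of $\bar x(t)$ is attracted by a hyperbolic sink $z_\pm(t)$,
and $g(z_\pm(t))\ne0$. In case (H) there is only one component, labelled $+$.
\item There are times $S_\pm(t)$, continuous in $t$, with the following
property. Solutions of $\dot z=b(z)$ whose initial points converge to $z_\pm(t)$
remain bounded on $[0,S_\pm(t)]$, and their endpoints converge to
$\bar z(t_{\rm e})$. They converge, at all but finitely many times, to a
piecewise continuous path on which $\partial_xf$ has no eigenvalue with positive
real part.
\end{itemize}
\end{assump}

The second condition is the classical description of a motion along attracting
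branches, with jumps at generic folds \cite{MR}. The limiting periods are
$T_\pm=t_*-t_{\rm e}+S_\pm(t_*)$.

We also need to know how the jump shifts the slow variable. Let
$J=\lim\eps Db$. For $t$ near $[0,t_+]$, let $l(t)=(l_x(t),l_y(t))$ be a smooth
left eigenvector of $J(\bar z(t))$ for $\Lambda(t)$ which annihilates
$\dot{\bar z}(t)$. For $t$ near $t_*$ and $U\in\K\setminus\{0\}$, let $X(s,U)$
be the orbit of the associated system which leaves $\bar x(t)$ with
$l_x(t)(X-\bar x(t))\sim U\e^{\Lambda(t)s}$ as $s\to-\infty$. In case (R), the
label $\pm$ is the sign of $U$. Define
\begin{equation}\label{H}
H(U)=\frac1{g(z_\pm(t))}\int_{-\infty}^{\infty}
\Bigl[g(X(s,U),\bar y(t))-g(\bar z(t))1_{s<0}-g(z_\pm(t))1_{s>0}\Bigr]\dd s ,
\end{equation}
and the real-linear form $\cH_U(\xi)=DH(U)[U\xi]$ on $\K$. A shift of $s$ gives
\[
H(U\e^{\Lambda(t)s})=H(U)+s\bigl[1-g(\bar z(t))/g(z_\pm(t))\bigr].
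\]
Hence $\cH_U$ is constant along the curves $s\mapsto U\e^{\Lambda(t)s}$. Unless
stated otherwise, we take $t=t_*$. In case (H) we put
$h(\varphi)=H(\e^{\mathrm i\varphi})$. In case (R) we have
\begin{equation}\label{cpm}
\cH_U(\xi)=c_\pm\xi,\qquad
c_\pm=\frac1{\Lambda(t_*)}\Bigl(1-\frac{g(\bar z(t_*))}{g(z_\pm(t_*))}\Bigr).
\end{equation}

\subsection{Reduction of the stochastic flow}

Lemma~\ref{l_coord} below constructs a solution of the adjoint variational
equation along $\bar z_\eps$ of the form
\[
\psi(t)=\e^{-I_\eps(t)/\eps}[l(t)+O(\eps)],\qquad
I_\eps(t)=\int_0^t\Lambda_\eps(s)\dd s,\quad\Lambda_\eps=\Lambda+O(\eps).
\]
Fix a small $t_1>0$, put $k=\psi\Sigma$, and let $\|k\|$ be its norm in
$L^2[-t_1,t_1]$. The relevant Gaussian variables are
\begin{equation}\label{N}
N=m+\frac1{\|k\|}\int_{-t_1}^{t_1}k\dd W,\qquad
N'=\frac1{\|k\|}\int_{-t_1}^{t_1}\dot k\dd W,\qquad
m=\frac{\mu}{\sigma\|k\|}\int_{-t_1}^{t_1}\psi\mathbf e\dd t .
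\end{equation}

\begin{assump}[Noise]\label{a3}
In case (H), $\mu=0$. In case (R), $m$ is bounded and $\mu/\sigma$ is
polynomial. Moreover, one of the following holds.
\begin{itemize}
\item $l_x(0)\Sigma_1\ne0$. We put $\vartheta=1$.
\item We are in case (R), $l_x(0)\Sigma_1=0$, and the vectors
$k_0=l_y(0)\Sigma_2$ and $k_1=l_x'(0)\Sigma_1$ are not both zero. We put
$\vartheta=(2\Lambda'(0)|k_0|^2+3|k_1|^2)/(2\Lambda'(0)|k_0|^2+|k_1|^2)$.
\end{itemize}
\end{assump}

The second alternative is the one that occurs at a fold. In
Theorems~\ref{thm1} to~\ref{thm3}, we assume \ref{a1}--\ref{a3} and start at
$z_0=\bar z_\eps(t_{\rm e})$.

\begin{theorem}\label{thm1}
For small $t_1$ there is a $c>0$ with the following property. For small $\eps$,
there are stopping times $\tau_0\le\tau_1\le\cdots$, independent copies
$(N_j,N_j')$ of $(N,N')$, and deterministic real-linear forms $\Gamma_N$ on
$\K$, such that the multipliers
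\begin{equation}\label{M}
M_j=1+\Gamma_{N_j}(N_j'/N_j)
\end{equation}
satisfy the following.
\begin{itemize}
\item[(a)] With probability at least $1-\e^{-c/\eps}$, for all
$j\le\e^{c/\eps}$ and $t\in[\tau_j,\tau_{j+1}]$,
\begin{align*}
V_{\tau_j}b(z_0)&=M_0\cdots M_{j-1}\bigl[b(\bar z_\eps(-t_1))+O(\e^{-c/\eps})\bigr],\\
\log\|V_t\|&=\log|M_0\cdots M_{j-1}|+O(1/\eps).
\end{align*}
On the same event, $\tau_0$ and $\tau_{j+1}-\tau_j$ lie between two positive
constants, and $\tau_{j+1}-\tau_j=T_\pm+o(1)$ if $|N_j|\ge\eps^{10}$. In case
{\rm(R)}, the label is the sign of $N_j$.
\item[(b)] We have $\|\Gamma_N\|=O(\eps)$. For $\eps^{10}\le|N|\le1/\eps$,
\begin{equation}\label{Gamma}
\Gamma_N=\eps\cH_U+O(\eps^2L^3),\qquad U=\varrho_\eps(|N|)N,
\end{equation}
where $\varrho_\eps$ is a deterministic function with values in
$\K\setminus\{0\}$, positive in case {\rm(R)}.
\end{itemize}
\end{theorem}

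\subsection{Growth rates}

In the next two theorems, $t=t(\eps)$ is any time with
$\eps^{-3}\le t\le\e^{c/\eps}$, where $c$ is small enough.

\begin{theorem}\label{thm2}
In case {\rm(H)}, assume that all zeros of $1-\omega_0h'$ have finite order.
This is automatic if $f$ and $g$ are analytic. Then
\begin{equation}\label{hopf}
\lambda_t\longrightarrow
\frac1{2\pi T_+}\int_0^{2\pi}\log|1-\omega_0h'(\varphi)|\dd\varphi
\qquad\text{in probability.}
\end{equation}
\end{theorem}

The limit does not depend on $\Sigma_1$ and $\Sigma_2$, and it depends on
$\sigma$ only through the exit point $\bar z(t_*)$. By Jensen's inequality, it
is negative if $h$ is not constant and $\omega_0h'<1$. The following example
shows that it can also be arbitrarily large.

\begin{example}
Let $x=(x_1,x_2)\in\C\times\R$, let the noise act on $x_1$, and consider
\[
\eps\dot x_1=\bigl[\mathrm i\omega_0-x_2(x_2+\sqrt3)\bigr]x_1,\qquad
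\eps\dot x_2=y+x_2-\tfrac13x_2^3+|x_1|^2,\qquad
\dot y=-x_2+\gamma\re x_1 .
\]
On $\{x_1=0\}$ this is the van der Pol equation. Its branch $x_2<-1$ undergoes a
Hopf bifurcation at $x_2=-\sqrt3$, $y=0$.

Take $y>0$ small, and follow the unstable manifold. As long as $x_2<0$, the
modulus $|x_1|$ increases. So does $x_2$, because $x_2'=0$ would imply
$x_2''>0$. Thus $x_2$ becomes positive, after which $x_1$ decays and the orbit
converges to the branch $x_2>1$. From there, the solution follows the van der
Pol cycle with $x_1$ exponentially small. The assumptions therefore hold for
small $\kappa$.

By rotation invariance of the associated system,
$\omega_0h'(\varphi)=A\sin(\varphi-\varphi_0)$, where
\[
A=\frac{\omega_0|\gamma|}{|g(z_+)|}
\Bigl|\int_{-\infty}^\infty|x_1(s)|\,\e^{\mathrm i\omega_0s}\dd s\Bigr| .
\]
The integral vanishes only for isolated values of $\omega_0$. Formula
\eqref{hopf} becomes
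\[
T_+\lim\lambda_t=
\begin{cases}\log\frac12\bigl(1+\sqrt{1-A^2}\bigr)&\text{if }A\le1,\\
\log\frac12A&\text{if }A\ge1.\end{cases}
\]
The rate is negative for $0<A<2$, and positive for $A>2$.
\end{example}

For a real eigenvalue, put $T(m)=\fP\{N>0\}T_++\fP\{N<0\}T_-$ and
\begin{equation}\label{lstar}
\lambda_\star=\frac{\vartheta\Lambda'(0)\,\e^{-m^2/2}}{8T(m)}\,\eps
\Bigl[c_+^2+c_-^2-(c_+^2-c_-^2)\frac{m|\log\eps|}{\sqrt{2\pi}}\Bigr].
\end{equation}

\begin{theorem}\label{thm3}
In case {\rm(R)}, assume that $c_\pm\ne0$. Then
$\lambda_t=\lambda_\star+o\bigl(\eps+|m|\eps L\bigr)$ in probability. In
particular, if $\mu=0$, the growth rate is positive and of order $\eps$ with
probability tending to one.
\end{theorem}

The condition $c_\pm\ne0$ only says that the jump changes the slow velocity.

\begin{example}
The system $\eps\dot x=yx+2x^3-x^5$, $\dot y=\frac12-x^2$ has a pitchfork
bifurcation at the origin, and folds at $(\pm1,-1)$. With noise on $x$ and
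$\mu=0$, the assumptions hold for every $\kappa\in(0,1)$, with
$\bar z_\eps(t)=(0,t/2)$. We obtain $\lambda_t=(1+o(1))\,\eps c_+^2/(8T_+)>0$.
\end{example}

\subsection{Li\'enard systems}

We finally take the limit $t\to\infty$ for the equation
\begin{equation}\label{lien}
\dd x_t=\frac1\eps[y_t-F(x_t)]\dd t+\frac{\sigma\rho_1}{\sqrt\eps}\dd W^1_t,
\qquad
\dd y_t=[a-G(x_t)]\dd t+\sigma\rho_2\dd W^2_t ,
\end{equation}
where $\rho_1^2+\rho_2^2>0$. We make the following assumptions.
\begin{itemize}
\item $F$ and $G$ are polynomials of odd degree with positive leading
coefficients, $F(0)=G(0)=0$, and $G'>0$.
\item The real zeros of $F'$ are $0$ and some $x_{\rm f}<0$, and both are
simple.
\item $(F'/G)'>0$ on $(x_{\rm f},\infty)$.
\end{itemize}
Put $\Phi(x)=\int_0^xF'^2/G$, and fix $\kappa\in(0,\Phi(x_{\rm f}))$. Define
$x_*\in(x_{\rm f},0)$ by $\Phi(x_*)=\kappa$. Let $x_-<x_{\rm f}$ and $x_+>0$ be
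the other solutions of $F(x)=F(x_*)$, and let $x_{\rm J}>0$ solve
$F(x)=F(x_{\rm f})$. The quantities in \eqref{lstar} are then
$\Lambda'(0)=G'(0)$ and
\begin{gather*}
\vartheta=\frac{2\rho_2^2+3G'(0)\rho_1^2}{2\rho_2^2+G'(0)\rho_1^2},\qquad
c_\pm=\frac{1-G(x_*)/G(x_\pm)}{|F'(x_*)|},\\
T_+=\int_{x_*}^{x_+}\frac{F'}G\dd x,\qquad
T_-=\int_{x_*}^{x_{\rm J}}\frac{F'}G\dd x
+\int_{x_-}^{x_{\rm f}}\Bigl|\frac{F'}G\Bigr|\dd x .
\end{gather*}

\begin{theorem}\label{thm4}
Let $a_{\rm c}=O(\eps)$ be the canard value of Lemma~\ref{l_canard}, let $m$
range over a bounded set, and put
\begin{equation}\label{a}
a=a_{\rm c}+\frac{m\sigma}2\bigl(2\rho_2^2+G'(0)\rho_1^2\bigr)^{1/2}
\Bigl(\frac{G'(0)}{\pi\eps}\Bigr)^{1/4}.
\end{equation}
For small $\eps$, equation~\eqref{lien} admits a stationary measure. For every
ergodic stationary measure, the top Lyapunov exponent
$\lambda=\lim_{t\to\infty}\lambda_t$ satisfies
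\[
\lambda=\lambda_\star+o\bigl(\eps+|m|\eps L\bigr).
\]
\end{theorem}

Since $c_+>c_->0$, the exponent is positive for $m\le0$ and negative for fixed
$m>0$. Its sign changes at
\[
m=\frac{\sqrt{2\pi}+o(1)}{|\log\eps|}\,\frac{c_+^2+c_-^2}{c_+^2-c_-^2}.
\]
On the scale of the noise, the canard value thus separates chaos from
synchronization.

\begin{example}
The van der Pol equation, which is also a standard form of the FitzHugh--Nagumo
model, corresponds to $F(x)=x^2+x^3/3$ and $G(x)=x$. Here $F'/G=x+2$ and
$a_{\rm c}=-\eps/8+O(\eps^2)$, and every $\kappa\in(0,4/3)$ is allowed. For
$\kappa=11/12$, we find $x_*=-1$, $c_\pm=(3\pm\sqrt3)/2$ and $T(0)=15/4$. At
$a=a_{\rm c}$, this gives $\lambda\sim\eps/5$ for noise on $y$ only, and
$\lambda\sim3\eps/5$ for noise on $x$ only.
\end{example}

\section{Proofs -- Passage through the region of instability}\label{sec_pass}

\subsection{Coordinates and auxiliary estimates}

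\begin{lemma}\label{l_coord}
After a modification of $b$ of size $O(\e^{-\kappa_0/\eps})$, there are
coordinates $(\theta,\zeta)\in\R\times\R^n$ in a fixed tube around $\bar z$ in
which $\bar z_\eps(t)=(t,0)$, and $\dot z=b(z)$ reads
\begin{equation}\label{coord}
\dot\theta=1+\eps^{-1}O(|\zeta|),\qquad
\eps\dot\zeta=A_\eps(\theta)\zeta+O(|\zeta|^2).
\end{equation}
The coordinate change, its inverse and the $O$-terms have bounded derivatives.
We have $A_\eps=A_0+O(\eps)$, where $A_0$ has the eigenvalues of
$\partial_xf(\bar z)$.

For $\theta\notin(t_{\rm e}/2,t_*/2)$, the coordinate $\theta$ depends only on
$y$, so that $\dot\theta=1+O(|\zeta|)$. For $\theta$ near $[0,t_+]$, we have
$\zeta=(u,w)$ with $u\in\K$, and $A_\eps=\operatorname{diag}(\Lambda_\eps,B_\eps)$,
where $B_\eps$ is uniformly stable.
\end{lemma}

\begin{proof}
Choose hyperplanes transversal to $\bar z$, equal to $\R^n\times\{0\}$ for
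$\theta\notin(t_{\rm e}/2,t_*/2)$. Write $z=\bar z_\eps(\theta)+E(\theta)\zeta$,
where the columns of $E$ span these hyperplanes. Adding to $b$ the error of
Assumption~\ref{a1}, evaluated at $\theta(z)$ and cut off, makes $\bar z_\eps$
an exact solution. Then $\eps(\dot\theta-1)$ and $\eps\dot\zeta$ have bounded
derivatives and vanish at $\zeta=0$. The matrix $A_0$ represents $J$ on the
quotient by the tangent line, which lies in $\ker J$. It therefore has the
eigenvalues of $\partial_xf$.

It remains to decouple the linear system $\eps\zeta'=A_\eps\zeta$, as in
\cite{Chang}. The blocks belonging to $\Lambda$, $\bar\Lambda$ and the stable
eigenvalues have disjoint spectra. Successive changes of basis therefore reduce
the off-diagonal blocks to $O(\eps^j)$, for any fixed $j$. The invariant
subspaces are then graphs which solve Riccati equations with inhomogeneity
$O(\eps^j)$. We integrate them from zero data, forward for the critical subspace
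and backward for the stable one, so that their linear parts contract. In the
equation which separates $\Lambda$ from $\bar\Lambda$, the linear part has a
bounded principal solution. In all cases the solution is $O(\eps^{j-1})$, and
its $i$th derivative is $O(\eps^{j-1-i})$. It suffices to take $j$ large.
\end{proof}

We normalize $u$ so that its differential on the curve is $l+O(\eps)$, and put
\[
\hat u=\e^{-I_\eps(\theta)/\eps}u .
\]
The differential of $\hat u$ at $\bar z_\eps(t)$ is the function $\psi(t)$ used
in \eqref{N}. By \eqref{coord}, it solves the adjoint equation. Let
$\eta=\re\Lambda'(0)t_1^2/20$, so that $9.5\,\eta<\re I(\pm t_1)<10.5\,\eta$ for
small $t_1$. Fix $t_{\rm e}'\in(t_{\rm e},t_{\rm e}/2)$ with
$\re I(t_{\rm e}')>\kappa$, and take $t_1$ so small that
$\re I(t_{\rm e}')>\kappa+20\eta$.

\begin{lemma}\label{l_gauss}
The numbers $\|k\|$ and $1/\|k\|$ are polynomial.
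\begin{itemize}
\item[(R)] We have $N'=\nu Z'+r(N-m)$, where $N-m$ and $Z'$ are independent
standard normal variables, $r=O(\e^{-18\eta/\eps})$, and
$2\eps\nu^2\to\vartheta\Lambda'(0)$.
\item[(H)] We have $N'=-\mathrm i\omega_0N/\eps+\tilde N/\sqrt\eps$. The
covariance of $(N,\tilde N)$ converges to that of two independent,
nondegenerate, rotation invariant complex Gaussians, and $\E|N|^2=1$.
\end{itemize}
\end{lemma}

\begin{proof}
Substitute $t=\sqrt\eps\,s$. In case (R), the function $k$ converges in $H^1$,
after normalization, to $l_x(0)\Sigma_1\e^{-\Lambda'(0)s^2/2}$ or to
$(k_0+k_1s)\e^{-\Lambda'(0)s^2/2}$. Gaussian integration gives the limit of
$\eps\nu^2$. The covariance $r$ is the boundary term
$[\,|k|^2\,]_{-t_1}^{t_1}/(2\|k\|^2)$.

In case (H), remove the factor $\e^{-\mathrm i\omega_0s/\sqrt\eps}$ from the
integrands of $N$ and $\tilde N$. They then converge in $L^2$ to a nonzero
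vector times $\e^{-\Lambda'(0)s^2/2}$ and
$-\Lambda'(0)s\,\e^{-\Lambda'(0)s^2/2}$, respectively. These two functions are
orthogonal. The expectations of $N^2$, $N\tilde N$ and $\tilde N^2$ tend to zero
by the Riemann--Lebesgue lemma.
\end{proof}

The next lemma collects two standard facts on bounded time intervals.

\begin{lemma}\label{l_std}
\begin{itemize}
\item[(a)] Let bounded matrices $D_\eps(t)$ converge in $L^1$ to a piecewise
continuous $D(t)$, and let $d(t)$ be the largest real part of its eigenvalues.
The principal solution of $\eps\dot v=D_\eps v$ from $s$ to $t\ge s$ is bounded
by $\exp\{[\int_s^td+o(1)]/\eps\}$.
\item[(b)] Consider a solution of an ODE whose variational equation has tame
principal solutions. Assume that the vector field has tame second derivatives
within distance $\eps$ of it. A negligible change of the initial point, and a
time-dependent perturbation which is negligible in $C^1$, change the solution
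and its principal solution by negligible amounts.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Given $\delta>0$, split the interval into finitely many pieces, on each of
which $\langle v,Dv\rangle\le(d+\delta)|v|^2$ for a suitable inner product.
Changing the inner product costs a constant factor. Replacing $D$ by $D_\eps$
costs a factor $\exp\{C_\delta\|D_\eps-D\|_{L^1}/\eps\}$.

(b) By variation of constants, the maximal difference $\Delta$ of the solutions
satisfies $\Delta\le\e^{o(1/\eps)}(\negl+\Delta^2)$ as long as $\Delta\le\eps$.
By continuity, it stays negligible. The same formula then applies to the
principal solutions.
\end{proof}

Along the return paths of Assumption~\ref{a2}, part (a) applies to $\eps Db$
with $d=0$. Their principal solutions are therefore tame. Passing to
subsequences shows that this is uniform for $t$ near $t_*$. By part (b), the
assumption also holds for the modified field, which we denote by $b$ from now
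on.

Let $T_0$ be a large constant. Let $\cG$ be the event that the increments of $W$
are bounded by $\e^{\eta/\eps}$ during a time $T_0$ from the start of the cycle
under consideration. Then
\begin{equation}\label{G}
\fP(\cG^{\rm c})\le\exp(-\e^{\eta/\eps}).
\end{equation}
From any given instant on, write $z_t=\tilde z_t+\Xi_t$, where $\Xi$ starts at
zero and $\dd\Xi=\mu\mathbf e\dd t+\sigma\Sigma\dd W$. On $\cG$ and on compact
sets, $\tilde z$ solves $\dot z=b(z)$ up to a perturbation whose $C^2$-norm is
at most
\[
R=\sigma\e^{2\eta/\eps}.
\]
This includes the modification of $b$. Tangent vectors are the same for $z$ and
$\tilde z$. We shall measure cycles from the set
\[
\cE=\{\theta=-t_1,\ |\zeta|\le\sigma\e^{3\eta/\eps}\}.
\]

\begin{lemma}\label{l_desc}
On $\cG$, a path which comes within $o(1)$ of $\bar z(t')$, with
$t'\in[t_{\rm e},t_{\rm e}']$, reaches $\cE$ after a further time
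$-t_1-t'+o(1)$. Assume in addition that, initially, $\zeta$ and $\delta\zeta$
are negligible and $|\delta\theta|\le2$. Then $\delta\theta$ changes by a
negligible amount, and $|\delta\zeta|\le R\e^{o(1/\eps)}$ on arrival.
\end{lemma}

\begin{proof}
For $\tilde z$, we have $\eps\dot\zeta=[A_\eps(\theta)+O(|\zeta|)]\zeta+O(R)$,
and $A_\eps$ is stable. Initially $\dot\theta=1+O(|\zeta|+R)$, and $\zeta$
becomes negligible within a short fixed time. Afterwards $\dot\theta=1+\negl$.
Lemma~\ref{l_std}(a) gives
\[
|\zeta|\le\e^{o(1/\eps)}
\Bigl[|\zeta_0|\,\e^{\re(I(\theta)-I(t'))/\eps}+R\Bigr].
\]
At $\theta=-t_1$, the first term in the bracket is smaller than $\sigma$. The
variational equation reads
\[
\eps\,\delta\dot\zeta=[A_\eps+O(|\zeta|+R)]\delta\zeta+O(|\zeta|+R)\delta\theta,
\qquad
\eps\,\delta\dot\theta=O(|\delta\zeta|)+O(|\zeta|+R)\delta\theta .
\]
As long as $|\delta\theta|\le3$, variation of constants gives the same bound for
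$\delta\zeta$, with $|\zeta_0|+|\delta\zeta_0|$ in place of $|\zeta_0|$. Thus
$\delta\dot\theta$ is negligible throughout.
\end{proof}

\subsection{One cycle}

Let $S=\sigma\|k\|$. We describe a tangent vector $v$ at a point of $\cE$ by
\[
\alpha=\delta\theta,\qquad\beta=\frac{\delta\hat u}S,\qquad
\beta_w=\e^{-\re I_\eps(-t_1)/\eps}\frac{\delta w}S,\qquad
|v|_*=|\alpha|+|\beta|+|\beta_w| .
\]
This norm is equivalent to the Euclidean one up to factors $\e^{C/\eps}$, and
$|\delta\zeta|\le\sigma\e^{11\eta/\eps}|v|_*$.

Let $c_0>0$ be small compared with $\eta$. We call $N$ \emph{admissible} if
$\e^{-c_0/\eps}\le|N|\le1/\eps$. For such $N$, define a time $t_N$ near $t_*$,
and $U\in\K$, by
\begin{equation}\label{U}
U=SN\e^{I_\eps(t_N)/\eps},\qquad|U|=\eps^4 .
\end{equation}
We start the cycle in $\cE$ at time $-t_1$. Put
$t_{\rm r}=t_N+S_\pm(t_N)+t_{\rm e}'-t_{\rm e}$ if $N$ is admissible, and
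$t_{\rm r}=t_1$ otherwise. The cycle ends at the first visit to $\cE$ after
$t_{\rm r}$. This is a stopping time, because $N$ is known at time $t_1$.

\begin{prop}\label{p_cycle}
Let $t_1$, and then $c_0$, be small enough, and let $|v|_*=1$. Assume that $\cG$
occurs, that $N$ is admissible, and that $|N'|\le\eps^{-3}$. Then the path stays
bounded, and the cycle has length $t_N-t_{\rm e}+S_\pm(t_N)+o(1)$. The image
$(\alpha^+,\beta^+,\beta_w^+)$ of $v$ satisfies
\begin{equation}\label{cycle}
\alpha^+=\alpha+\Gamma_N\Bigl(\frac{\alpha N'+\beta}N\Bigr)+O(\e^{-4c_0/\eps}),
\qquad|\beta^+|+|\beta_w^+|\le\e^{-5\eta/\eps}.
\end{equation}
The form $\Gamma_N$ depends only on $N$ and $\eps$. It equals
$\eps\cH_U+O(\eps^2L^3)$, where $\cH$ is taken at $t=t_N$.
\end{prop}

\begin{proof}
The rates of the negligible terms below do not depend on $c_0$. These terms get
multiplied by at most $\eps^{-C}|N|^{-2}$, which is harmless for small $c_0$.

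\smallskip\noindent\emph{Step 1: the bifurcation point.}
Regard the state at time $t_1$ as a function of the initial point
$(\theta_0,\zeta_0)$ and of the continuous path $\Xi$. For $\zeta_0=0$ and
$\Xi=0$, it equals $(\theta_0+2t_1,0)$. By Gronwall's inequality, its
derivatives up to order three are $O(\e^{Ct_1/\eps})$ as long as
$|\zeta_0|+\|\Xi\|_\infty\le2\sigma\e^{3\eta/\eps}$, with $C$ independent of
$t_1$. Since $\psi$ solves the adjoint equation, Taylor's formula in
$(\zeta_0,\Xi)$ gives
\[
\hat u(t_1)=\hat u(-t_1)+\int_{-t_1}^{t_1}\psi(t+t_1+\theta_0)\dd\Xi_t
+\text{remainder}.
\]
The remainder and its derivative along $v$ are
$O((\sigma^2+\e^{-\kappa_0/\eps})\e^{C't_1/\eps})$, where the second term
accounts for the modification of $b$. For small $t_1$, this is $S\cdot\negl$.
The same holds for $\hat u(-t_1)$, and for the boundary term
$\mu\int\dot\psi\mathbf e\dd t$. Expanding $\theta$ in the same way, we obtain
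at time $t_1$
\begin{equation}\label{step1}
\begin{aligned}
\theta&=t_1+\negl,&\qquad\hat u&=S(N+\negl),\\
\delta\theta&=\alpha+\negl,&\delta\hat u&=S(\alpha N'+\beta+\negl).
\end{aligned}
\end{equation}
In the expansion of $w$, the linear part contracts the initial data by
$\e^{-ct_1/\eps}$, where $ct_1>11\eta$. It responds to $\Xi$ with a polynomial
factor. Hence $|w|,|\delta w|\le\sigma\e^{4\eta/\eps}$, whereas
$|u|\ge\sigma\e^{9\eta/\eps}$.

\smallskip\noindent\emph{Step 2: exponential growth.}
We use the coordinates $\theta$, $\ell=\log\hat u$ and $\hat w=w/|u|$. In case
(R), the sign of $u$ is fixed and $\ell=\log|\hat u|$. For $|\hat w|\le1$,
equation~\eqref{coord} becomes
\begin{equation}\label{log}
\dot\theta=1+O(|u|/\eps),\qquad\dot\ell=O(|u|/\eps^2),\qquad
\eps\dot{\hat w}=(B_\eps-\re\Lambda_\eps)\hat w+O(|u|).
\end{equation}
Each derivative of the $O$-terms costs at most a factor $1/\eps$.

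Let $z^0$ be the deterministic solution with $\theta=t_1$, $\hat u=SN$ and
$\hat w=0$ at time $t_1$. Let $t_2$ be the time at which it reaches
$|u|=\eps^4$. Until then, $|u|$ grows at a rate of at least $c/\eps$. Thus
$\hat w=O(|u|)$ and $\int|u|\dd t=O(\eps^5)$, and $\ell$ and $\theta-t$ change
by $O(\eps^3)$. The variational equation of \eqref{log} along $z^0$ has the
matrix
\[
\operatorname{diag}\bigl(0,0,(B_\eps-\re\Lambda_\eps)/\eps\bigr)+O(|u|/\eps^3),
\]
and the last term has integral $O(\eps^2)$. So its principal solutions are
bounded.

For $\xi\in\K$, let $v^\xi$ be the solution of this equation which starts from
$(0,\xi,0)$. If $|\xi|=1$, it remains equal to $(0,\xi,0)+O(\eps^2)$. At time
$t_2$ we therefore have
\begin{equation}\label{step2}
\begin{aligned}
\theta(z^0)&=t_N+O(\eps^2),&\qquad\zeta(z^0)&=(U,0)+O(\eps|U|),\\
\delta\theta(v^\xi)&=O(\eps^2),&\delta\zeta(v^\xi)&=(U\xi,0)+O(\eps|U|).
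\end{aligned}
\end{equation}

In the coordinates of \eqref{log}, the noise is a perturbation of size
$\eps^{-C}R/|u|$, which is negligible. At time $t_1$, the path differs
negligibly from $z^0$ by Step~1, $\delta\hat w$ is negligible, and
$b(z^0)=(1,0,0)+\negl$. Recall that $b(z^0)$ solves the variational equation.
Lemma~\ref{l_std}(b) now gives, at time $t_2$,
\begin{equation}\label{comp}
z=z^0+\negl,\qquad v=\alpha\,b(z^0)+v^\xi+\negl,\qquad
\xi=\frac{\alpha N'+\beta}N .
\end{equation}

\smallskip\noindent\emph{Step 3: the jump.}
This step is deterministic. Let $|\xi|=1$, and use the fast time
$s=(t-t_2)/\eps$ on a window $0\le s\le C_1L$. On this window $y$ changes by
$O(\eps L)$. The fast equation thus differs from the associated system at
$\bar y(t_N)$ by $O(\eps L)$, and in the coordinate $\zeta$ by
$O(\eps L|\zeta|)$. We compare $z^0$ with $X(s,U)$, and $v^\xi$ with
$Y(s)=D_UX(s,U)[U\xi]$.

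Put $r(s)=|U\e^{\Lambda(t_N)s}|$, and first let $r(s)$ be smaller than a small
constant. The variational equation along $X$ differs from a constant
block-diagonal one by $O(r)$, which is integrable. Its principal solution from
$s'$ to $s$ is therefore $O(r(s)/r(s'))$. By \eqref{step2} and variation of
constants, $\zeta$ differs from the corresponding coordinate of $X$ by
$O(\eps L^2r)$.

Next, $\dd\delta\theta/\dd s=\eps\,O(|\delta\zeta|+|\zeta||\delta\theta|)$, so
that $\delta\theta=O(\eps)$ and $\delta\zeta=O(r)$. The difference between
$\delta\zeta$ and the corresponding coordinate of $Y$ is thus forced by terms
$O(\eps Lr+\eps L^2r^2)$. It is $O(\eps L^2r)$ as well.

After a further bounded fast time, $X$ is close to the sink, where the fast
equation contracts. Hence on the whole window
\[
x=X+O(\eps L^2),\qquad\delta x=Y+O(\eps L^2),\qquad\delta y=O(\eps).
\]
We integrate $\delta\dot y=\partial_xg_\eps\,\delta x+\partial_yg_\eps\,\delta y$,
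and compare with the derivative of \eqref{H}. If $C_1$ is large, we find at the
end of the window
\begin{equation}\label{step3}
\begin{gathered}
z^0=z_\pm(t_N)+O(\eps L^2),\qquad\delta x=O(\eps L^2),\\
\delta y=\eps\int_{-\infty}^\infty\partial_xg(X,\bar y(t_N))Y\dd s+O(\eps^2L^3)
=\eps\,g(z_\pm(t_N))\cH_U(\xi)+O(\eps^2L^3).
\end{gathered}
\end{equation}

Now write $v^\xi=A\,b(z^0)+(\chi,0)$, with $A=\delta y/g_\eps$. Since $b(z^0)$
solves the variational equation,
\[
\dot A=\frac{\partial_xg_\eps\,\chi}{g_\eps},\qquad
\eps\dot\chi=\Bigl(\partial_xf_\eps-\frac{f_\eps\,\partial_xg_\eps}{g_\eps}\Bigr)\chi .
\]
By \eqref{step3}, $\chi=O(\eps L^2)$ at the end of the window. Near the sink,
$f_\eps$ is small, so $\chi$ decays at rate $c/\eps$. After a short fixed time,
$\chi$ is negligible and $A$ has changed by $O(\eps^2L^2)$. We define
$\Gamma_N(\xi)$ to be the value of $A$ at that time. It is real-linear in $\xi$,
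depends only on $N$ and $\eps$, and has the stated expansion.

\smallskip\noindent\emph{Step 4: the return.}
The window of Step~3 has length $o(1)$, and Assumption~\ref{a2} applies after
it. Hence the principal solutions along $z^0$ are tame on $[t_2,t_{\rm r}]$. By
Lemma~\ref{l_std}(b), relation \eqref{comp} persists up to time $t_{\rm r}$, and
so does $v^\xi=\Gamma_N(\xi)b(z^0)+\negl$.

At time $t_{\rm r}$, the solution $z^0$ is within $o(1)$ of $\bar z(t_{\rm e}')$,
and has followed the attracting branch for a fixed time. So its coordinate
$\zeta$ is negligible, and $b(z^0)=\partial_\theta+\negl$. Consequently,
$\delta\theta=\alpha+\Gamma_N(\xi)+\negl$, while $\zeta$ and $\delta\zeta$ are
negligible. Lemma~\ref{l_desc}, applied to $v/(1+|\delta\theta|)$, yields the
length of the cycle and the value of $\alpha^+$. It also gives
$|\delta\zeta|\le\sigma\e^{3\eta/\eps}$ on arrival. Since
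$\re I(-t_1)>9.5\,\eta$, this implies the bound on $\beta^+$ and $\beta_w^+$.
\end{proof}

\subsection{Longer timescales}

We set $\Gamma_N=0$ if $N$ is not admissible, and write $M=1+\Gamma_N(N'/N)$.

\begin{lemma}\label{l_tail}
For $0<r\le1/4$, we have $\fP\{|M|\notin[r,1/r]\}\le\eps^{-C}\sqrt r$. In
particular, $\E\log^2|M|=O(L^2)$.
\end{lemma}

\begin{proof}
If $|M|>1/r$, then $|N|\le\sqrt r$ or $|N'|\ge1/\sqrt r$. This gives the bound
on the upper tail.

For the lower tail, condition on an admissible $N$. By Lemma~\ref{l_gauss}, $N'$
is then Gaussian, with mean of modulus at most $\eps^{-3}$ and covariance
bounded below. Thus $M$ is Gaussian. If $\|\Gamma_N\|/|N|\ge\eps^4$, its density
is $O(\eps^{-4})$. Otherwise its mean exceeds $3/4$, and its density on
$[-1/4,1/4]$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
For $|N|\ge\eps^{10}$, we have $t_N=t_*+O(\eps L)$. Since $|U|=\eps^4$,
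replacing $t_N$ by $t_*$ changes $\cH_U$ by $O(\eps L^2)$. So part (b) follows
from Proposition~\ref{p_cycle} and \eqref{U}.

Let $\tau_0$ be the first visit to $\cE$, and $\tau_{j+1}$ the end of the cycle
which starts at $\tau_j$. By the strong Markov property, the corresponding pairs
$(N_j,N_j')$ are independent copies of $(N,N')$. If some $\tau_j$ is infinite,
we complete the sequence with independent copies.

Call a cycle \emph{good} if the hypotheses of Proposition~\ref{p_cycle} hold and
$|M_j|\ge\e^{-c_0/\eps}$. By \eqref{G} and Lemmas~\ref{l_gauss}
and~\ref{l_tail}, this fails with probability at most
$\eps^{-C}\e^{-c_0/(2\eps)}$. Call a vector \emph{aligned} if
$|\beta|+|\beta_w|\le\e^{-4\eta/\eps}|\alpha|$. By \eqref{cycle}, a good cycle
maps aligned vectors to aligned vectors, with
\begin{equation}\label{aligned}
\alpha^+=\alpha M_j\bigl(1+O(\e^{-2c_0/\eps})\bigr).
\end{equation}
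By Lemma~\ref{l_desc}, the vector $V_{\tau_0}b(z_0)$ is aligned and has
$\alpha=1+\negl$. For small $c$, iteration proves the first formula in (a), and
the lower bound in the second one.

For the upper bound, use the norm $|\alpha|+\e^{\eta/\eps}(|\beta|+|\beta_w|)$.
By \eqref{cycle}, the operator norm of a good cycle is then at most
$|M_j|(1+O(\e^{-2c_0/\eps}))$. The change of norm, and the two incomplete
cycles, contribute factors $\e^{\pm C/\eps}$.
\end{proof}

\section{Proofs -- Growth rates}\label{sec_rate}

Let $T=T_+$ in case (H), and $T=T(m)$ in case (R). By Theorem~\ref{thm1}, the
number of cycles up to time $t$ is $(1+o(1))t/T$ in probability. By
Lemma~\ref{l_tail} and Kolmogorov's inequality, the first $O(t)$ centred partial
sums of the $\log|M_j|$ are $O(L\sqrt t)$ in probability. For $t\ge\eps^{-3}$,
this gives
\begin{equation}\label{lln}
\lambda_t=\frac{1+o(1)}T\,\E\log|M|+O(\eps^{3/2}L)\qquad\text{in probability.}
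\end{equation}
It remains to compute $\E\log|M|$. By Lemma~\ref{l_tail}, an event of
probability $p$ contributes $O(L\sqrt p)$ to it.

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $\e^{\mathrm i\varphi}$ be the point where the spiral $U\e^{\Lambda(t_*)s}$
meets the unit circle. Then $\cH_U(\mathrm i)=h'(\varphi)$. The angle $\varphi$
is the sum of $\arg N$ and a function of $|N|$, which we extend arbitrarily to
all values of $|N|$. The density of $N$ is bounded by $C\e^{-|N|^2/2}$, and
converges to a rotation invariant one. Hence the density of $\varphi$ is
bounded, and converges to $1/2\pi$ in $L^1$.

Outside an event of probability $O(\eps^c)$, we have $\eps^{10}\le|N|\le1/\eps$
and $|\tilde N/N|\le\eps^{-1/6}$. Then \eqref{Gamma} and Lemma~\ref{l_gauss}
give
\[
M=1-\omega_0h'(\varphi)+O(\eps^{1/3}).
\]
Since the zeros of $1-\omega_0h'$ have finite order, the event
$|1-\omega_0h'(\varphi)|\le\eps^{1/4}$ also has probability $O(\eps^c)$. Off
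these two events, $\log|M|=\log|1-\omega_0h'(\varphi)|+o(1)$, and the logarithm
on the right is integrable in $\varphi$. Now \eqref{hopf} follows from
\eqref{lln}.

If $f$ and $g$ are analytic, so is $h$. The function $1-\omega_0h'$ has mean
one, and its zeros therefore have finite order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
By Lemmas~\ref{l_gauss} and~\ref{l_tail}, we may replace $N'$ by $\nu Z'$, at
the cost of a negligible error. For $s>0$, put
\[
B(s)=\E\log|1+Z'/s|=\E\log|s+Z'|-\log s .
\]
The derivative of $\E\log|s+Z'|$ is the principal value of $\E(s+Z')^{-1}$. It
is bounded, and equals $s^{-1}+s^{-3}+O(s^{-5})$ for large $s$. Therefore
\begin{equation}\label{B}
|sB'(s)|\le\frac C{1+s^2},\qquad|B(s)|\le\frac C{s^2},\qquad
B(s)=-\frac1{2s^2}+O(s^{-4})\quad\text{for }s\ge1 .
\end{equation}
Given $N$, the expectation of $\log|M|$ is $B(|N|/|\nu\Gamma_N|)$. Let
$\gamma_\pm=\eps\nu|c_\pm|$, which is of order $\sqrt\eps$. By \eqref{cpm} and
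\eqref{Gamma}, we have $|\nu\Gamma_N|=\gamma_\pm(1+O(\eps L^3))$ outside an
event of probability $O(\eps^{10})$. The first bound in \eqref{B} yields
\begin{gather*}
\E\log|M|=Q(\gamma_+,m)+Q(\gamma_-,-m)+O(\eps^{3/2}L^3),\\
Q(\gamma,m)=\int_0^\infty\frac{\e^{-(s-m)^2/2}}{\sqrt{2\pi}}B(s/\gamma)\dd s .
\end{gather*}

For $m=0$, this integral can be computed exactly. If $Z$ is standard normal and
independent of $Z'$, then $Z+\gamma Z'$ has the law of $\sqrt{1+\gamma^2}\,Z$.
Thus
\[
Q(\gamma,0)=\tfrac12\bigl[\E\log|Z+\gamma Z'|-\E\log|Z|\bigr]
=\tfrac14\log(1+\gamma^2).
\]
For general $m$, we use
$\e^{-(s-m)^2/2}=\e^{-m^2/2}\e^{-s^2/2}[1+ms+O(m^2s^2\e^{|m|s})]$. By \eqref{B},
the last term contributes $O(m^2\gamma^2)$, and
\[
\int_0^\infty s\,\e^{-s^2/2}B(s/\gamma)\dd s
=-\frac{\gamma^2}2\log\frac1\gamma+O(\gamma^2).
\]
Since $\log(1/\gamma_\pm)=L/2+O(1)$, we obtain
\[
Q(\gamma_\pm,\pm m)=\frac{\gamma_\pm^2}4\e^{-m^2/2}
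\Bigl[1\mp\frac{mL}{\sqrt{2\pi}}+O(|m|+\eps)\Bigr].
\]
Finally, $\gamma_\pm^2=(1+o(1))\,\eps\vartheta\Lambda'(0)c_\pm^2/2$. Hence
\begin{equation}\label{ElogM}
\E\log|M|=T(m)\lambda_\star+o(\eps+|m|\eps L),
\end{equation}
and \eqref{lln} completes the proof.
\end{proof}

\section{Proofs -- Li\'enard systems}\label{sec_lien}

In the limit $t\to\infty$, exceptional cycles do occur. We have to show that the
path and the tangent vector both recover from them.

\subsection{The canard}

The existence of canards is classical \cite{BCDD,KS}. We include a proof of the
form that we need.

\begin{lemma}\label{l_canard}
Let $\cJ\subset(x_{\rm f},\infty)$ be a compact interval with $0$ in its
interior. There are $a_{\rm c}=O(\eps)$ and a function $P$ on $\cJ$ such that
\begin{equation}\label{P}
\eps PP'=F'P-G+a_{\rm c},
\end{equation}
and $P=G/F'+O(\eps)$ together with any prescribed number of derivatives.
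\end{lemma}

\begin{proof}
Equation \eqref{P} has a formal solution $\sum\eps^iP_i$, $\sum\eps^ia_i$, with
$P_0=G/F'$ and $a_0=0$. Indeed, at order $i$ the sum $F'P_i+a_i$ is prescribed,
and one value of $a_i$ makes $P_i$ smooth at $0$. Let $(\bar P,\bar a)$ be the
truncation at order $j\ge3$. The corrections $(\Delta P,\Delta a)$ must solve
\[
\eps\Delta P'=\frac{G-\bar a}{\bar P^2}\Delta P+\frac{\Delta a}{\bar P}+r,
\qquad r=O(\eps^{j+1}+\Delta P^2+|\Delta a\,\Delta P|).
\]
The coefficient of $\Delta P$ changes sign once, from negative to positive. For
given $r$, we integrate from both ends of $\cJ$ with zero data, and choose
$\Delta a$ so that the two solutions match. This gives
$|\Delta a|\le C\|r\|_\infty$ and $\|\Delta P\|_\infty\le C\|r\|_\infty/\eps$.
The contraction principle then provides a solution of size $O(\eps^{j-1})$. Each
derivative costs a factor $1/\eps$, so it suffices to take $j$ large.
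\end{proof}

We choose $\cJ$ with $x_*$ in its interior, and with a large right endpoint. For
$a=a_{\rm c}$, the curve $y=F(x)-\eps P(x)$ is invariant, and $\dot x=-P(x)$ on
it. This is Assumption~\ref{a1} in case (R), with $\Lambda=-F'(\bar x)$,
$I=\Phi(\bar x)$ and $l=(-F'(\bar x),1)$.

We have $\dd\Phi=(F'/G)\dd F$, and $F'/G$ is increasing. Hence
$\Phi(x_+)>\kappa$, and we can choose $x_{\rm e}=\bar x(t_{\rm e})\in(0,x_+)$
with $\Phi(x_{\rm e})>\kappa$. The fold at $x_{\rm f}$ is generic, so
Assumption~\ref{a2} holds \cite{MR}.

Assumption~\ref{a3} holds with $\mu=a-a_{\rm c}$, $\mathbf e=(0,1)$,
$|k_0|=|\rho_2|$ and $|k_1|=G'(0)|\rho_1|$. By Laplace's method, the parameters
$m$ in \eqref{N} and \eqref{a} agree up to a factor $1+o(1)$. Thus
Proposition~\ref{p_cycle} and \eqref{ElogM} apply.

\subsection{Returning to the cycle}

Let $\cL$ be the generator of \eqref{lien}, and put $\Omega=1+|F'|+|G'|$, so
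that $\|Db\|\le\Omega/\eps$. Let $\Theta(x)=\int_0^x(1+s^2)^{-j}\dd s$ with $j$
large, and
\[
\cW=\tfrac12y^2+\eps\int_0^x(G-a)-\eps\Theta(x)y+C\ \ge0 .
\]
Then
\begin{align*}
\cL\cW&=-(G-a)F-\Theta'y(y-F)+\eps\Theta(G-a)
+\tfrac12\sigma^2\bigl[\rho_2^2+\rho_1^2(G'-\Theta''y)\bigr]\\
&\le C-\tfrac12GF-\tfrac12\Theta'y^2 .
\end{align*}
Hence $\cL\cW\le-\Omega$ outside a square $\cK$, which is independent of $\eps$
and may be taken as large as we like. It follows that the process does not
explode, that stationary measures exist, and that $\Omega$ is integrable with
respect to each of them \cite{Khas}.

The same computation applies to $\tilde z$, as long as the increments of $W$
obey the bound which defines $\cG$. It bounds $y$ for paths which start in
$\cK$, and the fast equation then bounds $x$. These paths thus stay in a compact
set $\cK'$, independent of $\eps$ and $T_0$. We take the right endpoint of $\cJ$
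beyond $\cK'$.

Next we exclude trapping inside the cycle. For $x\in\cJ$, put
\[
q=\frac1P,\qquad p=\frac{y-F(x)}\eps,\qquad s=1+qp,\qquad
D=s\,\e^{-s-\Phi_\eps(x)/\eps},
\]
where $\Phi_\eps'=(G-a_{\rm c})q^2$ and $\min\Phi_\eps=0$. Note that
$\Phi_\eps=\Phi+O(\eps)$ and $q'\ge c$. For $\sigma=\mu=0$, equation \eqref{P}
gives $\dot s=s[q'p/q-(G-a_{\rm c})q/\eps]$, and therefore
\begin{equation}\label{D}
\dot D=-q'(x)\,p^2D .
\end{equation}
Let $\cI=\{x\in\cJ,\ D>\sigma\e^{4\eta/\eps}\}$. On this set we have
$\Phi_\eps<\kappa-4\eta$ and $\sigma\e^{4\eta/\eps}<s<C/\eps$. We may thus
assume that $\cK$ contains the closure of $\cI$, and that
$\cE\subset\cK\setminus\cI$.

\begin{lemma}\label{l_rec}
\begin{itemize}
\item[(a)] On $\cG$, a path which starts in $\cK\setminus\cI$ visits $\cE$ at
some time in $[c,C]$, where $c$ and $C$ do not depend on $T_0$.
\item[(b)] The hitting time $\tau_\cE$ of $\cE$ satisfies
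$\E^z\int_0^{\tau_\cE}\Omega\dd t\le\cW(z)+\e^{C/\eps}$ for all $z$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We argue for $\tilde z$, and omit the tilde. Let $x_1<0<x_2$ be the points
of $\cJ$ where $\Phi=\kappa-6\eta$. For small $\eta$, we have
$F(x_{\rm e})<F(x_1)$.

We first show that the path reaches $\{x\le x_1\}$. Until it does, \eqref{D}
gives $\dot D\le\eps^{-C}R$ wherever $D>0$. Hence $D\le2\sigma\e^{4\eta/\eps}$.
For $x\in[x_1,x_2]$, this forces $s\notin[1/2,2]$, so that $|p|\ge P/2$. As
$\dot x-p$ is negligible, $x$ crosses this interval monotonically, at a speed
bounded below. It cannot stay to the right of $x_2$ for more than a bounded
time, because $y$ is bounded and $\dot y\le-c$ there. So $x$ reaches $x_1$
within a bounded time.

Let $\delta>0$ be small. As long as $x\le x_1+\delta$, we have $\dot y\ge c$.
Thus $x$ reaches $x_1+\delta$ within a bounded time. When it last left $x_1$, we
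had $\dot x\ge0$, that is, $y\ge F(x_1)-\negl$. Since then $y$ has increased.
Consequently $y-F(x)\ge c$ on $[x_1+\delta,x_{\rm e}+\delta]$, and the path
jumps beyond $x_{\rm e}$ in a time $O(\eps)$. It then follows the attracting
branch down to within $o(1)$ of $\bar z(t_{\rm e})$, and Lemma~\ref{l_desc}
applies.

(b) We first estimate the exit time from $\cI$. Let $G(x_a)=a$, and consider the
bounded function
\[
K=\eps(s-\log s)+\Phi_\eps(x)-\mu\int_0^xq^2-\eps^3p(x-x_a)
\]
on $\cI$. By \eqref{D}, its derivative along the drift equals
\[
p^2\Bigl(\eps q'-\frac{\mu q^3}s-\eps^3\Bigr)+\eps^2(x-x_a)(G-a+F'p)
\ \ge\ c\bigl[\eps p^2+\eps^2(x-x_a)^2\bigr],
\]
because $\mu/s$ is negligible. The second-order part of $\cL K$ is
$O(\eps^{-C}\sigma^2/s^2)=O(\e^{-7\eta/\eps})$. So $\cL K\ge\sigma^2$, unless
$|p|+|x-x_a|\le\e^{-3\eta/\eps}$.

At the remaining points, the gradient of $K$ is negligible. Its Hessian in the
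coordinates $(x,s)$ is $\operatorname{diag}(\Phi_\eps'',\eps)+O(\eps^3)$, with
$\Phi_\eps''\ge c$. The Hessian in the coordinates $(x,y)$ is then at least $c$
times the identity. Therefore $\cL K\ge c\sigma^2$ on all of $\cI$. By Dynkin's
formula, the mean exit time from $\cI$ is at most $C/\sigma^2$.

Now the expected integral of $\Omega$ up to the hitting time of $\cK$ is at most
$\cW(z)$. From $\cK$, we wait for the exit from $\cI$, and then apply (a). This
attempt succeeds with probability at least $1/2$. If it fails, we stop it when
the bound on $W$ is first violated. The path is then in $\cK'$, from where it
returns to $\cK$ at a bounded expected cost. The expected number of attempts is
at most two.
\end{proof}

\subsection{The Lyapunov exponent}

\begin{proof}[Proof of Theorem~\ref{thm4}]
Let $z_0$ be distributed according to an ergodic stationary measure, and let
$v_0$ be independent and uniform on the unit circle. Since $\Omega$ is
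integrable, Oseledets' theorem \cite{Arnold} shows that
$t^{-1}\log|V_tv_0|$ converges almost surely to the constant $\lambda$. By
Lemma~\ref{l_rec}(b), all the times $\tau_j$ are finite. Put
$v_j=V_{\tau_j}v_0$ and $Y_j=\log(|v_{j+1}|_*/|v_j|_*)$. We always have
\[
|Y_j|\le\frac C\eps\Bigl(1+\int_{\tau_j}^{\tau_{j+1}}\Omega\dd t\Bigr).
\]

On $\cG$, repeated use of Lemma~\ref{l_rec}(a) shows that the cycle ends within
time $T_0$, provided $T_0$ is large. Thus $|Y_j|\le C/\eps$. On $\cG^{\rm c}$,
we apply the Markov property at the first violation of the bound on $W$, when
the path is still in $\cK'$. By Lemma~\ref{l_rec}(b) and the bound on $\cL\cW$,
the remaining integral of $\Omega$ has expectation at most $\e^{C/\eps}$. In
view of \eqref{G}, the contribution of $\cG^{\rm c}$ to the expectations of
$|Y_j|$ and of $\tau_{j+1}-\tau_j$ is negligible.

We claim that $v_{j+1}$ is aligned with probability $1-\negl$, whatever the
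direction of $v_j$. There is no coordinate $w$, so we may assume that
$|\alpha|+|\beta|=1$. Under the hypotheses of Proposition~\ref{p_cycle}, we have
$|\Gamma_N/N|\ge c\eps^2$. Consider the main term
$\alpha+\Gamma_N\cdot(\alpha N'+\beta)/N$ of $\alpha^+$.
\begin{itemize}
\item If $|\alpha|\le\eps^4$, its modulus is at least $c\eps^2$.
\item If $|\alpha|>\eps^4$, it is Gaussian given $N$, with standard deviation at
least $c\eps^6$.
\end{itemize}
In both cases, $|\alpha^+|\ge\e^{-c_0/\eps}$ with probability $1-\negl$. By
\eqref{cycle}, this proves the claim.

For $j\ge1$, therefore, $v_j$ is aligned and the $j$th cycle is good, except on
an event of negligible probability. By \eqref{aligned} and Lemma~\ref{l_tail},
the variables
\[
\Delta_j=\eps^{-2}\bigl|Y_j-\log|M_j|\bigr|
+\bigl|\tau_{j+1}-\tau_j-T_{\operatorname{sign}N_j}\bigr|
\]
satisfy $\sup_{j\ge1}\E\Delta_j=o(1)$. By Fatou's lemma and Markov's inequality,
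$\liminf_ii^{-1}\sum_{j=1}^i\Delta_j=o(1)$ with probability at least $1/2$.

On this event, we pass to a subsequence which realizes the lower limit. The
strong law of large numbers for the independent pairs $(N_j,N_j')$ gives
\[
\lambda=\frac{\E\log|M|+o(\eps^2)}{T(m)+o(1)} .
\]
Since $\lambda$ is deterministic, the theorem follows from \eqref{ElogM}.
\end{proof}

\end{document}
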